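\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\bO}{{\mathbf O}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pro}{\operatorname{Pr}}
\newcommand{\fpr}{\operatorname{fpr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting probability of $\pi$-elements]{Commuting probability, Sylow numbers and noncommuting sets of $\pi$-elements in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with no nontrivial normal $\pi$-subgroup and with exactly $m$ $\pi$-elements. We prove that two random $\pi$-elements of $G$ commute with probability at most $m^{-c}$, where $c>0$ depends on neither $G$ nor $\pi$. This answers a question of Burness, Guralnick, Moret\'o and Navarro. We deduce local versions, for every set of primes, of theorems of P.~M.~Neumann, Guralnick and Robinson, B.~H.~Neumann and Pyber.
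\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $\pi$ be a set of primes and let $G_\pi$ be the set of $\pi$-elements of $G$. The commuting probability of the $\pi$-elements is
$$\Pro_\pi(G)=\frac{|\{(x,y)\in G_\pi\times G_\pi\mid xy=yx\}|}{|G_\pi|^2}.$$
This is the average fixed point ratio of a $\pi$-element in the conjugation action on $G_\pi$. When $\pi$ contains every prime, it is the usual commuting probability $\Pro(G)$.

The effect of $\Pro(G)$ on the structure of $G$ is well understood. P.~M.~Neumann \cite{pmn} proved that $G$ has a normal subgroup $T$ with $|G:T|$ and $|T'|$ bounded in terms of $\Pro(G)$. Guralnick and Robinson \cite{gr} proved that
\begin{equation}\label{GR}
\Pro(G)\le |G:\bF(G)|^{-1/2},
\end{equation}
where $\bF(G)$ is the Fitting subgroup.

Much less is known in the local case. Burness, Guralnick, Moret\'o and Navarro \cite{bgmn} showed that $\Pro_p(G)>(p^2+p-1)/p^3$ forces a normal abelian Sylow $p$-subgroup, and Mart\'{\i}nez \cite{mar} extended this to sets of primes. The authors of \cite{bgmn} asked whether $\Pro_p(G)\to0$ as $|G|\to\infty$, for groups that are generated by $p$-elements and satisfy $\bO_p(G)=1$. They verified this for simple groups with $p$ fixed. Guralnick, Mar\'oti, Mart\'{\i}nez, Moret\'o and Rizo returned to the question in \cite[Section 7]{gmmmr}, where a positive answer is a hypothesis of Theorem 7.5. In a related direction, Detomi, Guralnick, Morigi and Shumyatsky \cite{dgms} bounded $|G:\bO_p(G)|_p$ when every two Sylow $p$-subgroups commute with probability at least $\epsilon$.

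Our main result determines $\Pro_\pi(G)$ up to a fixed power, for every finite group and every set of primes.

\begin{thmA}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finite group, let $\pi$ be a set of primes, let $O=\bO_\pi(G)$ and let $m$ be the number of $\pi$-elements of $G/O$. Then
$$\frac{\Pro(O)}{m^{2}}\le \Pro_\pi(G)\le\frac{\Pro(O)}{m^{c}}.$$
In particular, if $\bO_\pi(G)=1$, then $\Pro_\pi(G)\le|G_\pi|^{-c}$.
\end{thmA}

We may take $c\le1/2$. Applying (\ref{GR}) to $O$, we then obtain its local version
$$\Pro_\pi(G)\le \big(|G_\pi|/|\bF(G)|_\pi\big)^{-c}.$$
The next consequence answers the question from \cite{bgmn}, uniformly in the prime, and gives a local version of P.~M.~Neumann's theorem.

\begin{thmB}
Let $G$ be a finite group generated by its $\pi$-elements, and suppose that $\Pro_\pi(G)\ge\epsilon>0$.
\begin{itemize}
\item[(i)] We have $|G:\bO_\pi(G)|\le\exp\big(C(\log(1/\epsilon))^6\big)$, where $C$ is an absolute constant.
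\item[(ii)] $G$ has a normal $\pi$-subgroup $T$ such that $|G:T|$ and $|T'|$ are bounded in terms of $\epsilon$ alone.
\end{itemize}
\end{thmB}

Conversely, every normal $\pi$-subgroup $T$ satisfies $\Pro_\pi(G)\ge|G:T|^{-2}|T'|^{-1}$. So (ii) characterizes the groups in which $\Pro_\pi$ is bounded away from zero, among those generated by $\pi$-elements. The bound in (i) cannot be replaced by a polynomial in $1/\epsilon$ (see Section \ref{examples}). There is, however, a polynomial bound for the number $\nu_p(G)$ of Sylow $p$-subgroups.

\begin{thmC}
Let $G$ be a finite group and let $p$ be a prime.
\begin{itemize}
\item[(i)] We have $\Pro_p(G)\le\nu_p(G)^{-c'}$, where $c'>0$ is an absolute constant.
\item[(ii)] If $G$ is $p$-solvable, then $\Pro_p(G)\le\nu_p(G)^{-(1-1/p)^2}$. This exponent is best possible for every $p$.
\end{itemize}
\end{thmC}

Our last application concerns a problem of Erd\H os. B.~H.~Neumann \cite{bhn} showed that $|G:\bZ(G)|$ is bounded in terms of the largest size $n$ of a set of pairwise noncommuting elements of $G$. Pyber \cite{pyb} proved a bound that is exponential in $n$. Let $n_\pi(G)$ be the largest size of a set of pairwise noncommuting $\pi$-elements. It is asked in \cite[Section 7]{gmmmr} whether $n_p(G)$ bounds the index of the centre. This is proved there for simple groups and, assuming a positive answer to the question from \cite{bgmn}, for groups generated by $p$-elements with $\bO_p(G)=1$. We need only the generation hypothesis, which clearly cannot be omitted.

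\begin{thmD}
There are absolute constants $C$ and $C_1$ such that, if the finite group $G$ is generated by its $\pi$-elements, $n=n_\pi(G)$ and $O=\bO_\pi(G)$, then
$$|G:\bZ(G)|\le|O:\bZ(O)|\cdot\exp\big(C(\log n)^6\big)\le C_1^{\,n}.$$
\end{thmD}

A recent preprint of Lecomte \cite{lec} sharpens Pyber's theorem and gives $|O:\bZ(O)|\le2^n$. With it, our bound becomes $2^{n+O((\log n)^6)}$, while extraspecial $2$-groups have central index $2^{n-1}$.

As in \cite{gmmmr}, write $G\in C_\pi(m,n)$ if, whenever $X,Y\subseteq G_\pi$ have sizes $m$ and $n$, some element of $X$ commutes with some element of $Y$. Theorem H of \cite{gmmmr} provides abelian Hall $\pi$-subgroups in such a group when $|G|_\pi$ is large. In fact there is only one.

\begin{corE}
There is an absolute constant $C_2$ such that, if $G\in C_\pi(m,n)$ and $|G|_\pi>C_2^{\,m+n}$, then $G$ has a normal abelian Hall $\pi$-subgroup.
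\end{corE}

Two difficulties arise in the proof of Theorem A. First, $\Pro_\pi$ can decrease on passing to a quotient \cite[Remark 2.2]{bgmn}, which obstructs induction. Second, two large conjugacy classes can commute with high probability. We deal with the first by averaging over conjugates along a chief series, so that we never need to know how a random $\pi$-element is distributed in a quotient. For the second, we use the fact that $(x,y)\mapsto(x,xy)$ permutes the commuting pairs of $\pi$-elements. If $x$ acts substantially on a chief factor, then one of these two pairs is unlikely to commute after a random conjugation. The proof depends on the classification of finite simple groups, most significantly through the character bounds of Larsen and Tiep \cite{lt}.

Sections 2 and 3 treat the coprime and the nonabelian chief factors. In Section 4 we count $\pi$-elements, and in Section 5 we prove Theorem A. Theorems B and C are proved in Section 6, and Theorem D and Corollary E in Section 7. Section 8 contains examples and questions. All groups are finite, $k(G)$ is the number of conjugacy classes of $G$, and constants implied by $O(\cdot)$ are absolute.

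\section{Cosets and coprime actions}

We begin with a standard count, which goes back to Gallagher \cite{gal}.

\begin{lem}\label{cosets}
Let $N$ be a normal subgroup of $G$ and let $x,y\in G$. Then $xN$ is a union of at most $k(N)$ classes under conjugation by $N$, and at most $k(N)|N|$ pairs in $xN\times yN$ commute.
\end{lem}

\begin{proof}
The elements of a coset of $N$ that commute with a given $g\in G$, if there are any, form a coset of $\bC_N(g)$. Counting the commuting pairs in $xN\times N$ in two ways, we get
$$\sum_{g\in xN}|\bC_N(g)|\le\sum_{u\in N}|\bC_N(u)|=k(N)|N|.$$
The sum on the left is $|N|$ times the number of $N$-classes in $xN$. It also bounds the number of commuting pairs in $xN\times yN$.
\end{proof}

In the next lemma we replace a coprime action by a linear one, as in Hartley and Turull \cite{ht}. Part (i) is a known averaging argument (compare \cite{ikmm}), and the case $k=2$ of part (iii) is a commutative instance of Scott's lemma \cite{sco}.

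\begin{lem}\label{coprime}
Let a $\pi$-group $A$ act on a $\pi'$-group $U$. For an element or subgroup $B$ of $A$, write $\iota(B)=|U:\bC_U(B)|$.
\begin{itemize}
\item[(i)] We have $\prod_{a\in A}\iota(a)\ge\iota(A)^{|A|/2}$.
\item[(ii)] If $A$ acts faithfully, then $|A|\le\iota(A)^2$.
\item[(iii)] If $A$ is abelian and any two of the elements $a_0,\dots,a_k$ generate $A$, then $\iota(A)^k\le\iota(a_0)\cdots\iota(a_k)$.
\end{itemize}
\end{lem}

\begin{proof}
For each prime $r$, choose an $A$-invariant Sylow $r$-subgroup $R$ of $U$. Let $V$ be the direct sum of the nontrivial $A$-composition factors of all these subgroups. By coprime action \cite[Section 3E]{isa}, for every $B\le A$ the group $\bC_R(B)$ is a Sylow subgroup of $\bC_U(B)$, and it covers the fixed points of $B$ on each composition factor of $R$. Hence $\iota(B)=|V:\bC_V(B)|$ and $\iota(A)=|V|$.

Let $W$ be one of the irreducible summands of $V$, with Brauer character $\chi$. Considering eigenvalues, we have $\dim\bC_W(a)\le(\chi(1)+\operatorname{Re}\chi(a))/2$. The average of $\chi$ over $A$ is zero, and (i) follows.

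If $A$ is faithful on $U$, then it is faithful on $V$. P\'alfy and Pyber \cite{pp} proved that a coprime group of automorphisms of a finite group $V$ has order at most $|V|^2$. This gives (ii).

In (iii), each $a_i$ acts on $W$ either trivially or without nonzero fixed points, and at most one of them acts trivially. The inequality follows.
\end{proof}

By a \emph{weight} on $G$ we mean a function $w\colon G_\pi\times G_\pi\to[0,\infty)$ that vanishes on noncommuting pairs. The count of commuting conjugates in the next proof is taken from \cite[Proposition 3.1]{bgmn}.

\begin{prop}\label{weight1}
Let $N$ be a normal $\pi'$-subgroup of $G$. There is a weight $w$ on $G$ such that
\begin{itemize}
\item[(i)] $\frac1{|N|}\sum_{u\in N}w(x,y^u)\le1$ for all $x,y\in G_\pi$, and
\item[(ii)] $w(x,y)\,w(x,xy)\ge|N:\bC_N(x)|$ whenever $x,y\in G_\pi$ commute.
\end{itemize}
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{coprime} with $U=N$. For commuting $x,y\in G_\pi$, put
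$$w(x,y)=\frac{\iota(x)\iota(y)}{\iota(\langle x,y\rangle)}.$$
Then (ii) follows from Lemma \ref{coprime}(iii), applied to $x$, $y$ and $xy$.

In (i) we may assume that $x$ and $y$ commute. The $N$-conjugates of $y$ that commute with $x$ are $\pi$-elements of the coset $y\bC_N(x)$. By the Schur--Zassenhaus theorem they form a single class under $\bC_N(x)$. So $w(x,\cdot)$ is constant on them, and there are $\iota(\langle x,y\rangle)/\iota(x)$ of them among the $\iota(y)$ elements of $y^N$. The average is therefore $1$.
\end{proof}

\section{Commuting automorphisms of simple groups}

In this section $S$ is a nonabelian simple group, identified with its group of inner automorphisms. For $x\in\Aut(S)$, define
$$\|x\|=\frac{\log|S:\bC_S(x)|}{\log|S|}.$$
This is invariant under conjugation and inversion, and $\|xy\|\le\|x\|+\|y\|$.

We call a family of simple groups \emph{bounded} if the degrees of its alternating members and the ranks of its members of Lie type are bounded. By Landazuri and Seitz \cite{lase}, for a bounded family there is $\eta>0$ such that all nontrivial irreducible characters of each member $S$ have degree greater than $|S|^\eta$. Then proper subgroups of $S$ have index greater than $|S|^\eta$, and so $\|x\|>\eta$ for all $x\ne1$.

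\begin{lem}\label{small}
For every $\delta>0$ there is $\eta\in(0,1]$ such that the following hold for all $S$.
\begin{itemize}
\item[(i)] Each coset of $S$ in $\Aut(S)$ has at most $|S|^\delta$ elements $x$ with $\|x\|<\eta$.
\item[(ii)] The sum of $\chi(1)^2$ over the irreducible characters of degree at most $|S|^\eta$ is at most $|S|^\delta$.
\end{itemize}
\end{lem}

\begin{proof}
We have $k(A_n)\le2^n$, and $k(S)=O(q^r)$ if $S$ is of Lie type of untwisted rank $r$ over $\mathbb F_q$, by \cite{fg}. Hence $k(S)\le|S|^{\delta/2}$ outside a bounded family. For these groups any $\eta\le\delta/4$ works, using Lemma \ref{cosets} for (i). For the bounded family, apply the preceding paragraph.
\end{proof}

The construction in the next proof is similar to that in \cite[Proposition 4.8]{gmmmr}.

\begin{lem}\label{large}
There is an absolute constant $c_0>0$ such that, whenever a prime $p$ divides $|S|$, there is an element $u\in S$ of order $p$ with $\|u\|\ge c_0$.
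\end{lem}

\begin{proof}
We may discard a bounded family, so $S$ is alternating of large degree $n$ or classical of large dimension $n$. In $A_n$, some element of order $p$ moves at least $n/2$ points. It has at most $3n/4$ cycles, so its centralizer has order at most $n^{3n/4}$, which suffices.

Let $S$ be classical over $\mathbb F_q$ with natural module $V$. We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic. For $u\in S$, let $s(u)$ be the codimension of the largest eigenspace of a lift of $u$, over the algebraic closure. By \cite[Lemma 3.4]{ls}, if $u$ has prime order, then $|u^S|>bq^{n(s(u)-1)/2}$ for an absolute constant $b>0$. Since $|S|\le q^{n^2}$, it is enough to find $u$ of order $p$ with $s(u)>n/20$.

Choose $u$ of order $p$ with $s=s(u)$ maximal, and suppose that $s\le n/20$. The largest eigenspace has dimension greater than $n/2$, so it is defined over the ground field and is not totally isotropic if there is a form. After multiplying by a scalar, $u$ therefore lifts to an isometry $\hat u$ of order $p$ with fixed space of codimension $s$. We may write $V=U\oplus U'$, where $U\supseteq[V,\hat u]$ has dimension at most $2s$ and $\hat u$ is trivial on $U'$. If there is a form, we take $U$ nondegenerate and $U'=U^\perp$. As $\dim U\le n/10$, the space $U'$ contains an isometric copy of $U$. By Witt's lemma, some conjugate $\hat v$ of $\hat u$ in the isometry group is trivial on $U$ and has $[V,\hat v]\le U'$. Its image $v$ lies in $S$, and $uv$ has order $p$ with $s(uv)=2s$. This is a contradiction.
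\end{proof}

We will use the following theorem.

\begin{thm}[Theorem A of \cite{lt}]\label{LT}
There is an absolute constant $\gamma>0$ such that $|\chi(g)|\le\chi(1)^{1-\gamma\|g\|}$ for every simple group $S$ of Lie type, every irreducible character $\chi$ of $S$ and every $g\in S$.
\end{thm}

\begin{prop}\label{lie}
Let $\eta>0$ and let $n_0$ be an integer. There is $\kappa>0$ with the following property. Suppose that $S$ is not an alternating group of degree at least $n_0$, and that $x,y\in\Aut(S)$ satisfy $\|x\|,\|y\|\ge\eta$. Then the proportion $\rho$ of elements of $y^S$ that commute with $x$ is at most $|S|^{-\kappa}$.
\end{prop}

\begin{proof}
We have $\rho<1$, since otherwise $x$ would centralize $[S,y]=S$. So we may assume that $S$ is of Lie type and that $|S|$ is large. Let $\eta'$ be given by Lemma \ref{small} for $\delta=\eta/2$, and put $H=\bC_S(x)$.

Take independent uniformly random $y_1,y_2\in y^S$, and let $g=y_1^{-1}y_2\in S$. Then $g\in H$ with probability at least $\rho^2$. The distribution of $g$ is invariant under conjugation, and each value has probability at most $|S|^{-\eta}$. In particular, $\|g\|<\eta'$ with probability at most $|S|^{-\eta/2}$.

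Write the permutation character of $S$ on $S/H$ as $\sum m_\chi\chi$, where $m_\chi\le\chi(1)$. Suppose that $\|g\|\ge\eta'$. Apply Lemma \ref{small}(ii) to the characters of degree at most $|S|^{\eta'}$ and Theorem \ref{LT} to the others. Since $|S:H|\ge|S|^\eta$, we obtain
$$\frac{|g^S\cap H|}{|g^S|}=\fpr(g,S/H)=\frac1{|S:H|}\sum_\chi m_\chi\chi(g)\le|S|^{-\eta/2}+|S|^{-\gamma\eta'^2}.$$
Hence $\rho^2\le2|S|^{-\eta/2}+|S|^{-\gamma\eta'^2}$, and the result follows.
\end{proof}

Proposition \ref{lie} fails for large alternating groups, because two permutations can have disjoint supports. We use the following substitute.

\begin{prop}\label{alt}
Let $\eta>0$, let $n$ be sufficiently large in terms of $\eta$, and let $x,y\in S_n$. The proportion of $g\in A_n$ such that $x$ and $y^g$ commute and their supports share at least $\eta n/4$ points is at most $|A_n|^{-\eta/50}$.
\end{prop}

\begin{proof}
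Let $g$ be such an element. Split the intersection of the supports into the set of points that lie in $2$-cycles of both $x$ and $y^g$, and the rest. Both parts are invariant under $x$ and $y^g$. Let $\Lambda$ be the larger part, of size $m\ge\eta n/8$, and let $\Lambda'$ be its preimage under $g$. There are at most $4^n$ possibilities for $(\Lambda,\Lambda')$. We fix one, and count the possible restrictions $\Lambda'\to\Lambda$ of $g$.

The restriction of $y^g$ to $\Lambda$ centralizes that of $x$. Once it is chosen, the number of choices for $g$ on $\Lambda'$ is the order of the centralizer of $y$ in the symmetric group on $\Lambda'$. A permutation of $m$ points with $k$ cycles has centralizer of order at most $m^k$.

If $\Lambda$ is the first part, then $y^g$ restricts to an involution in $C_2\wr S_{m/2}$. There are at most $2^mm^{m/4}$ of these, so the count is at most $2^mm^{3m/4}$. If $\Lambda$ is the second part, then $x$ and $y^g$ have at most $(1/2+1/3)m$ cycles on $\Lambda$ in total, so the count is at most $m^{5m/6}$.

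There are $(n-m)!$ ways to extend $g$, and $n!/(n-m)!\ge(m/e)^m$. The proportion in question is therefore at most $e^{O(n)}(\eta n/8)^{-\eta n/48}$. For large $n$ this is less than $n^{-\eta n/50}$.
\end{proof}

Now let $N=S_1\times\dots\times S_t$ be a minimal normal subgroup of $G$, with $S_j\cong S$, and fix $\eta>0$. Call $S_j$ \emph{active} for $x\in G$ if $x$ does not normalize $S_j$, or if $x$ induces on $S_j$ an automorphism $\alpha$ with $\|\alpha\|\ge\eta$. Put
$$a_N(x)=|\{j\mid S_j\text{ is active for }x\}|\cdot\log|S|.$$

\begin{prop}\label{weight2}
For all $\eta,\epsilon\in(0,1]$ there is $\kappa\in(0,1]$ with the following property. If $N$ is a nonabelian minimal normal subgroup of $G$, then there is a weight $w$ on $G$ such that
\begin{itemize}
\item[(i)] $\frac1{|N|}\sum_{u\in N}w(x,y^u)\le|N|^{\epsilon\kappa}$ for all $x,y\in G_\pi$, and
\item[(ii)] $w(x,y)\,w(x,xy)\ge\exp(\kappa\,a_N(x))$ whenever $x,y\in G_\pi$ commute.
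\end{itemize}
\end{prop}

\begin{proof}
Put $\beta=\eta/50$. Choose $n_0\ge7$ such that, for all $n\ge n_0$, Proposition \ref{alt} applies, $|A_n|\ge n^{n/2}$ and $|A_n|^\epsilon\ge2^{1/\beta}$. Choose $0<\kappa\le\beta$ satisfying Proposition \ref{lie} for $\eta/2$ and $n_0$.

Let $x,y\in G_\pi$ commute, and let $\Delta$ be an orbit of $\langle x,y\rangle$ on $\{S_1,\dots,S_t\}$. Either all or none of the members of $\Delta$ are active for $x$, and the same holds for $y$. Say that $\Delta$ is \emph{linked} for $(x,y)$ in the following cases.
\begin{itemize}
\item[(a)] $|\Delta|\ge2$, and the members of $\Delta$ are active for both $x$ and $y$.
\item[(b)] $|\Delta|=1$, the group $S$ is not $A_n$ with $n\ge n_0$, and both induced automorphisms $\alpha$ satisfy $\|\alpha\|\ge\eta/2$.
\item[(c)] $|\Delta|=1$, $S=A_n$ with $n\ge n_0$, and the supports of the two induced elements of $S_n$ share at least $\eta n/4$ points.
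\end{itemize}
Define $w(x,y)$ to be the product of $|S|^{\kappa|\Delta|}$ over the linked orbits.

\medskip
\textit{Step 1: Proof of (ii).}
\medskip

The groups $\langle x,y\rangle$ and $\langle x,xy\rangle$ are equal. Suppose that the members of $\Delta$ are active for $x$. We show that $\Delta$ is linked for $(x,y)$ or for $(x,xy)$. If $|\Delta|\ge2$, then $y$ or $xy$ moves the members of $\Delta$. In the setting of (b), use subadditivity of $\|\cdot\|$. In the setting of (c), a permutation moving $k$ points has at most $n^k$ conjugates, so $x$ moves at least $\eta n/2$ points. Each of them is moved by $y$ or by $xy$. This proves (ii).

\medskip
\textit{Step 2: Reduction of (i) to one orbit.}
\medskip

We may assume that $x$ and $y$ commute. Then $y^u$ commutes with $x$ if and only if $[y,u]$ does. The group $N$ is the direct product of the subgroups $N_\Delta=\prod_{S_j\in\Delta}S_j$, each normalized by $x$ and $y$. So the average in (i) is a product of averages over the groups $N_\Delta$. It suffices to bound each of them by $|S|^{\epsilon\kappa|\Delta|}$.

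In the setting of (c), let $I$ be the indicator function of the event that $x$ and $y^u$ commute and $\Delta$ is linked. By Proposition \ref{alt}, the average of $|S|^{\beta I}$ is at most $2$. By Jensen's inequality, the average of $|S|^{\kappa I}$ is at most $2^{\kappa/\beta}\le|S|^{\epsilon\kappa}$.

In the other two settings, whether $\Delta$ is linked does not depend on $u$. If it is not linked, the average is at most $1$. If it is, let $\rho$ be the probability that $x$ commutes with $y^u$ for a random $u\in N_\Delta$. It suffices to prove that $\rho\le|S|^{-\kappa|\Delta|}$. In case (b) this is Proposition \ref{lie}.

\medskip
\textit{Step 3: Case (a).}
\medskip

Put $d=|\Delta|$, and let $\ell_x$ and $\ell_y$ be the lengths of the cycles of $x$ and $y$ on $\Delta$. Since $\rho$ is symmetric in $x$ and $y$, we may assume that $\ell_y\ge2$. The element $v=[y,u]=(u^{-1})^yu$ is uniformly distributed on a set of size at least $|S|^{d-d/\ell_y}$. Moreover, its coordinates on any subset of $\Delta$ containing no complete cycle of $y$ are independent and uniformly distributed. We need the probability that $x$ centralizes $v$.

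If $\ell_x=1$, then $\ell_y=d$ and $\rho\le|S|^{-\eta(d-1)}$. If $\ell_x\ge2$ and $(\ell_x,\ell_y)\ne(2,2)$, then $|\bC_{N_\Delta}(x)|\le|S|^{d/\ell_x}$ gives $\rho\le|S|^{-d/6}$.

Suppose that $\ell_x=\ell_y=2$, so that $d\in\{2,4\}$. If $d=4$, then two factors interchanged by $x$ lie in different cycles of $y$. The corresponding coordinates of $v$ are independent and must be interchanged by $x$, so $\rho\le|S|^{-1}$.

Finally, let $\Delta=\{S_1,S_2\}$ and $u=(u_1,u_2)$. The element $z=x^{-1}y^u$ normalizes $S_1$. If $x$ and $y^u$ commute, then $z^2=x^{-2}(y^2)^u$. Fix $u_1$. This fixes the automorphism of $S_1$ induced by $x^{-2}(y^2)^u$, while the one induced by $z$ is uniformly distributed on a coset of $S_1$. So we must count the square roots of a given automorphism in a given coset of $S$.

If $\alpha$ and $\alpha g$ are two such roots, then $g$ lies in $J=\{g\in S\mid g^\alpha=g^{-1}\}$. We bound $|J|$ by the method of Brauer and Fowler \cite{bf}. If $g,g'\in J$ and $h=gg'^{-1}$, then $h^\alpha=(h^{-1})^g$. So $h$ determines $g$ up to $|\bC_S(h)|$ choices, and $|J|^2\le k(S)|S|$. By (\ref{GR}) we have $k(S)\le|S|^{1/2}$, and hence $\rho\le|S|^{-1/4}$.

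Since $\kappa\le\eta/50$, we have $\rho\le|S|^{-\kappa d}$ in every case.
\end{proof}

\section{Counting $\pi$-elements}

Fix a chief series $G=K_0>K_1>\dots>K_h=1$, and put $N_i=K_{i-1}/K_i$. Call a chief or composition factor \emph{mixed} if it is neither a $\pi$-group nor a $\pi'$-group. Mixed factors are nonabelian. Define
$$E=\log|G_\pi|,\qquad D=\sum_{N_i\ \pi\text{-group}}\log|N_i|,\qquad M=\sum_{N_i\text{ mixed}}\log|N_i|.$$
By a \emph{lift} of a $\pi$-element of $G/K_{i-1}$ we mean a $\pi$-element of $G/K_i$ that maps to it. Lifts always exist. If $N_i$ is a $\pi$-group, there are $|N_i|$ of them. If $N_i$ is a $\pi'$-group, they form one class under $N_i$.

\begin{lem}\label{lower}
We have $E\ge D+c_0M/2$.
\end{lem}

\begin{proof}
It suffices to show that there are at least $|N|^{c_0/2}$ lifts when $N=N_i$ is mixed. Let $p\in\pi$ divide $|N|$. By Lemma \ref{large}, there is a $p$-element $u\in N$ with $|u^N|\ge|N|^{c_0}$. Let $Q$ be a Sylow $p$-subgroup of $N$ containing $u$. By the Frattini argument, the given coset of $N$ contains an element normalizing $Q$. Its $\pi$-part $x$ lies in the same coset. As $\langle x\rangle Q$ is a $\pi$-group, both $x$ and $xu$ are lifts, and so are their $N$-conjugates. Now use $|u^N|\le|x^N|\,|(xu)^N|$.
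\end{proof}

\begin{lem}\label{perm}
Let $r$ be a prime not in $\pi$ and let $\mu=\max\{16,r\}$. For a permutation group $T$ of degree $t$, the product $f(T)$ of the orders of the composition factors of $T$ that are $\pi$-groups is at most $\mu^{t-1}$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. Suppose that the domain is partitioned into $b\ge2$ invariant sets. Applying induction to these sets in turn, each time passing to the kernel, we get $f(T)\le\mu^{t-b}$. If $T$ is transitive and preserves a nontrivial system of $b$ blocks, we apply this to the kernel of the action on blocks and get $f(T)\le\mu^{b-1}\mu^{t-b}$.

Let $T$ be primitive. If $T$ does not contain $A_t$, then $|T|\le4^t\le16^{t-1}$ by Praeger and Saxl \cite{ps}. If $t\le\mu$, then $|T|\le t^{t-1}\le\mu^{t-1}$. In the remaining case $A_t$ is simple and is not a $\pi$-group, so $f(T)\le2$.
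\end{proof}

\begin{prop}\label{gap}
There is an absolute constant $c_1>0$ such that $E-D\ge c_1E$ whenever $\bO_\pi(G)=1$.
\end{prop}

\begin{proof}
Let $R$ be the largest normal $\pi$-separable subgroup of $G$, let $H$ be a Hall $\pi$-subgroup of $R$, and let $U=\bO_{\pi'}(R)$. Since $\bO_\pi(R)=1$, the Hall--Higman lemma \cite[Theorem 3.21]{isa} shows that $H$ acts faithfully on $U$. Count the $\pi$-elements of $HU$, and apply the inequality of arithmetic and geometric means with Lemma \ref{coprime}(i) and (ii). This gives
$$|G_\pi|\ge\sum_{x\in H}|U:\bC_U(x)|\ge|H|\,|U:\bC_U(H)|^{1/2}\ge|H|^{5/4}.$$
So the composition factors of $R$ contribute at most $4E/5$ to $D$.

Suppose that $R<G$. The socle of $G/R$ is a product $S_1\times\dots\times S_t$ of mixed simple groups and has trivial centralizer. Simple groups are $2$-generated, so the kernel of the action of $G/R$ on $\{S_1,\dots,S_t\}$ has order at most $\prod|\Aut(S_j)|\le\prod|S_j|^2\le e^{2M}$. Apply Lemma \ref{perm} to the image of this action, with $r$ the least prime not in $\pi$. Since $\mu\le|S_j|$ for every $j$, the image contributes at most $M$ to $D$.

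In all cases, therefore, $D\le4E/5+3M$. Lemma \ref{lower} gives $M\le2(E-D)/c_0$. Thus $(1+6/c_0)(E-D)\ge E/5$.
\end{proof}

We now fix further absolute constants. Put $\delta=c_0c_1/8$, let $\eta$ be given by Lemma \ref{small} for this $\delta$, and choose $\lambda\ge1$ with $60^{1-\lambda}\le60^\delta-1$. Then every nonabelian simple group $S$ satisfies
\begin{equation}\label{lambda}
|S|^{1-\lambda}+|S|^\delta\le|S|^{2\delta}.
\end{equation}
For $x\in G$, define
$$a(x)=\sum_{N_i\text{ mixed}}a_{N_i}(xK_i),\qquad b(x)=\sum_{N_i\ \pi'\text{-group}}\log|N_i:\bC_{N_i}(x)|,$$
where active factors are defined using $\eta$. The next result says that these quantities are rarely both small.

\begin{prop}\label{ball}
Suppose that $\bO_\pi(G)=1$, and let
$$Y=\{x\in G_\pi\mid\lambda a(x)+b(x)\le c_1E/4\}.$$
Then $|Y|\le|G_\pi|^{1-c_1/4}$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{sum}
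\sum_{x\in G_\pi}e^{-\lambda a(x)-b(x)}\le e^{D+2\delta M}.
\end{equation}
The summand is a product over $i$, and the $i$th factor depends only on $xK_i$. We sum over lifts one chief factor at a time, beginning at the bottom of the series. It is enough to bound the sum of the $i$th factor over the lifts of a fixed $\pi$-element of $G/K_{i-1}$.

If $N_i$ is a $\pi$-group, this sum is $|N_i|$. If $N_i$ is a $\pi'$-group, it is $1$. Let $N_i=S_1\times\dots\times S_t$ be mixed with $S_j\cong S$, and enlarge the sum to the whole coset $xN_i$. Whether $S_j$ is active for $xu$ depends only on the $j$th coordinate of $u\in N_i$. By Lemma \ref{small}(i), it is inactive for at most $|S|^\delta$ values of that coordinate. So the sum is at most $(|S|^\delta+|S|^{1-\lambda})^t$, which is at most $|N_i|^{2\delta}$ by (\ref{lambda}). This proves (\ref{sum}).

By Lemma \ref{lower} we have $M\le2E/c_0$, so $2\delta M\le c_1E/2$. By Proposition \ref{gap} we have $D\le(1-c_1)E$. Hence (\ref{sum}) gives $|Y|e^{-c_1E/4}\le e^{(1-c_1/2)E}$.
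\end{proof}

\section{Proof of Theorem A}

The set $G_\pi$ is the full preimage of $(G/O)_\pi$, so $|G_\pi|=m|O|$. Counting only the commuting pairs in $O$ gives the lower bound. By Lemma \ref{cosets}, each commuting pair in $G/O$ is the image of at most $\Pro(O)|O|^2$ commuting pairs in $G$. Therefore
$$\Pro_\pi(G)\le\Pro(O)\,\Pro_\pi(G/O).$$
So we may assume that $\bO_\pi(G)=1$ and that $m=|G_\pi|\ge2$. We keep the notation of Section 4.

Put $\epsilon=c_0c_1/(32\lambda)$, and let $\kappa$ be given by Proposition \ref{weight2} for $\eta$ and $\epsilon$. For each $i$ we choose a weight $w_i$ on $G/K_i$. If $N_i$ is a $\pi'$-group, it is the weight of Proposition \ref{weight1}. If $N_i$ is mixed, it is the weight of Proposition \ref{weight2}. If $N_i$ is a $\pi$-group, it equals $1$ on every commuting pair. Put $\beta_i=|N_i|^{\epsilon\kappa}$ in the mixed case and $\beta_i=1$ otherwise. For $x,y\in G_\pi$ and $0\le j\le h$, define
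$$W_j(x,y)=\prod_{i=1}^jw_i(xK_i,yK_i),\qquad W=W_h.$$

If $u\in K_{j-1}$, then $W_{j-1}(x,y^u)=W_{j-1}(x,y)$. Since $G_\pi$ is invariant under conjugation, part (i) of Propositions \ref{weight1} and \ref{weight2} gives
$$\sum_{y\in G_\pi}W_j(x,y)=\sum_{y\in G_\pi}\frac1{|K_{j-1}|}\sum_{u\in K_{j-1}}W_j(x,y^u)\le\beta_j\sum_{y\in G_\pi}W_{j-1}(x,y).$$
Iterating this and using $M\le2E/c_0$, we obtain
\begin{equation}\label{total}
\sum_{x,y\in G_\pi}W(x,y)\le m^2e^{\epsilon\kappa M}\le m^{2+\kappa c_1/(16\lambda)}.
\end{equation}

Let $\mathcal C$ be the set of commuting pairs $(x,y)$ of $\pi$-elements with $x\notin Y$. For $(x,y)\in\mathcal C$, part (ii) of the same propositions and the inequalities $\kappa\le1\le\lambda$ give
$$W(x,y)\,W(x,xy)\ge e^{\kappa a(x)+b(x)}\ge e^{(\kappa/\lambda)(\lambda a(x)+b(x))}\ge m^{\kappa c_1/(4\lambda)}.$$
Hence $W(x,y)+W(x,xy)\ge2m^{\kappa c_1/(8\lambda)}$. The map $(x,y)\mapsto(x,xy)$ permutes $\mathcal C$. Summing over $\mathcal C$ and comparing with (\ref{total}), we get
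$$|\mathcal C|\le m^{2-\kappa c_1/(16\lambda)}.$$
By Proposition \ref{ball}, there are at most $m^{2-c_1/4}$ pairs of $\pi$-elements with $x\in Y$. Thus $\Pro_\pi(G)\le2m^{-c_2}$, where $c_2=\kappa c_1/(16\lambda)$ is an absolute constant.

If $m\ge4^{1/c_2}$, this gives $\Pro_\pi(G)\le m^{-c_2/2}$. In any case the $\pi$-elements of $G$ do not all commute, since otherwise they would form a nontrivial normal $\pi$-subgroup. So $\Pro_\pi(G)\le1-m^{-2}$, and a smaller absolute exponent also covers the finitely many remaining values of $m$. This proves Theorem A.

\section{Sylow numbers}

In this section we prove Theorems C and B. We first compare the Sylow number with the number of $p$-elements. For $p$-solvable groups, Gheri \cite[Theorem A]{ghe} proved the sharper inequality
\begin{equation}\label{gheri}
|G_p|/|G|_p\ge\nu_p(G)^{1-1/p}.
\end{equation}

\begin{lem}\label{sylow}
For every finite group $G$ and prime $p$, we have $\nu_p(G)\le|G_p|^{2+2/c_0}$.
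\end{lem}

\begin{proof}
Use the notation of Section 4 with $\pi=\{p\}$, and let $P$ be a Sylow $p$-subgroup of $G$. Hall's formula \cite[Lemma 5.4]{gmmmr} gives $\nu_p(G)=\prod_i\nu_p(K_{i-1}P/K_i)$. The $i$th factor is $1$ if $N_i$ is a $p$-group, is at most $|N_i|$ if $N_i$ is mixed, and is $|N_i:\bC_{N_i}(P)|$ otherwise. Thus $\nu_p(G)\le e^M|U:\bC_U(P)|$, where $U$ is the direct product of those $N_i$ that are $p'$-groups.

By Lemma \ref{coprime}(i), some $x\in P$ satisfies $|U:\bC_U(x)|^2\ge|U:\bC_U(P)|$. Since $|\bC_G(x)|\le\prod_i|\bC_{N_i}(x)|$, we have $|U:\bC_U(x)|\le|x^G|\le|G_p|$. Finally, $e^M\le|G_p|^{2/c_0}$ by Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (i) follows from Theorem A and Lemma \ref{sylow}, applied to $G/\bO_p(G)$.

Let $G$ be $p$-solvable, and let $P$ and $U$ be as in the previous proof. By a theorem of Casolo (see \cite[Theorem 2.2]{ghe}), a subgroup $A\le P$ lies in exactly $|\bC_U(A):\bC_U(P)|$ Sylow $p$-subgroups of $G$. Write $\iota(A)=|U:\bC_U(A)|$. Double counting gives
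$$|G_p|=\sum_{x\in P}\iota(x),\qquad\Pro_p(G)\,|G_p|^2=\sum_{(x,y)}\iota(\langle x,y\rangle),$$
where the last sum runs over the commuting pairs in $P$.

For such a pair, put $a_i=x^iy$ for $0\le i<p$, and $a_p=x$. Any two of the $a_i$ generate $\langle x,y\rangle$. By Lemma \ref{coprime}(iii),
$$\iota(\langle x,y\rangle)\le\prod_i\iota(a_i)^{1/p}=\prod_{i<j}\big(\iota(a_i)\iota(a_j)\big)^{1/p^2}.$$
For fixed $i<j$, the map $(x,y)\mapsto(a_i,a_j)$ is injective on commuting pairs. Put $\theta=(p+1)/(2p)<1$. H\"older's inequality for the $\binom{p+1}2$ factors, followed by Jensen's inequality, gives
$$\Pro_p(G)\,|G_p|^2\le\Big(\sum_{x\in P}\iota(x)^\theta\Big)^2\le|P|^2\big(|G_p|/|P|\big)^{2\theta}.$$
So $\Pro_p(G)\le(|G_p|/|P|)^{-(1-1/p)}$, and (\ref{gheri}) gives the bound in (ii). Sharpness is shown in Section \ref{examples}.
\end{proof}

\begin{lem}\label{order}
Suppose that $G$ is generated by its $\pi$-elements and that $m=|G_\pi|\ge2$. Then $G$ is generated by $O((\log m)^2)$ $\pi$-elements, and $\log|G|=O((\log m)^6)$.
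\end{lem}

\begin{proof}
By Frobenius' theorem, $|G|_\pi$ divides $m$. Choose a Sylow $p$-subgroup for each $p\in\pi$ dividing $|G|$. There are at most $\log_2m$ such primes, and the chosen subgroups need at most $\log_2m$ generators in total.

By \cite[Theorem C]{gmmmr}, if $K$ is generated by $p$-elements and $H<K$ contains a Sylow $p$-subgroup of $K$, then $\nu_p(H)\le\frac{p-1}{2p-1}\nu_p(K)$. Start from the chosen Sylow $p$-subgroup and adjoin $p$-elements one at a time, each outside the current subgroup. Every step at least doubles the Sylow number. So we reach $\langle G_p\rangle$ after at most $\log_2\nu_p(G)$ steps, and this is $O(\log m)$ by Lemma \ref{sylow}. The first assertion follows.

Each of these generators has at most $m$ conjugates, so $\log|G:\bZ(G)|=O((\log m)^3)$. Wiegold \cite{wie} proved that $|G'|\le k^{(\log_2k)/2}$, where $k=|G:\bZ(G)|$. Finally, $G/G'$ is a $\pi$-group, so it has order at most $m$.
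\end{proof}

\begin{proof}[Proof of Theorem B]
Let $O=\bO_\pi(G)$. By Theorem A, we have $\Pro(O)\ge\epsilon$ and $|(G/O)_\pi|\le\epsilon^{-1/c}$. If $G\ne O$, apply Lemma \ref{order} to $G/O$ to obtain (i). By P.~M.~Neumann's theorem, $O$ has a subgroup $T_0$ with $|O:T_0|$ and $|T_0'|$ bounded in terms of $\epsilon$. By (i), the core of $T_0$ in $G$ has the properties required in (ii).
\end{proof}

\section{Noncommuting subsets}

The next lemma is due to Pyber \cite{pyb}. We include its short proof.

\begin{lem}\label{pyber}
If every set of pairwise noncommuting elements of $L$ has size at most $n$, then every conjugacy class of $L$ has size at most $4n^2$.
\end{lem}

\begin{proof}
Let $X$ be the set of elements with more than $2n$ conjugates. The centralizers of the members of a maximal pairwise noncommuting subset of $X$ cover $X$. Hence $|X|<|L|/2$, and every element of $L$ is a product of two elements outside $X$.
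\end{proof}

\begin{proof}[Proof of Theorem D]
The second inequality follows from Pyber's exponential bound, applied to $O$. For the first, we may assume that $G\ne O$. By Tur\'an's theorem, $\Pro_\pi(G)\ge1/n$ (see \cite[Lemma 7.4]{gmmmr}). So Theorem A gives $2\le|(G/O)_\pi|\le n^{1/c}$.

By Lemma \ref{order}, $\log|G:O|=O((\log n)^6)$, and $G=\langle O,x_1,\dots,x_d\rangle$ for some $\pi$-elements $x_i$, where $d=O((\log n)^2)$. Lemma \ref{pyber}, applied to the $\pi$-group $O\langle x_i\rangle$, gives $|O:\bC_O(x_i)|\le4n^2$. The intersection of $\bZ(O)$ with these $d$ centralizers is central in $G$. Therefore
$$|G:\bZ(G)|\le|G:O|\,|O:\bZ(O)|\,(4n^2)^d,$$
and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary E]
Let $L=\langle G_\pi\rangle$, and let $Z$ be the Hall $\pi$-subgroup of $\bZ(L)$. We have $n_\pi(L)<m+n$, so $|L:\bZ(L)|\le C_1^{\,m+n}$ by Theorem D. If all $\pi$-elements commute, then $L$ is a normal abelian Hall $\pi$-subgroup of $G$. Otherwise, take noncommuting $x,y\in G_\pi$. No element of $xZ$ commutes with an element of $yZ$, so $|Z|<\max\{m,n\}$. Then $|G|_\pi=|L|_\pi\le(2C_1)^{m+n}$.
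\end{proof}

\section{Examples and further questions}\label{examples}

We first show that the exponent in Theorem C(ii) is sharp, using a variant of \cite[Example 2.5]{ghe}. Let $P$ be elementary abelian of order $p^k$ with $k\ge2$, and fix a prime $q\equiv1\pmod p$. Let $V$ be the direct sum of the $p^k-1$ nontrivial one-dimensional $\mathbb F_qP$-modules, and let $G=V\rtimes P$. Then $\nu_p(G)=q^{p^k-1}$. A nontrivial element of $P$ has $q^{p^k(1-1/p)}$ conjugates, and a pair generating a subgroup of order $p^2$ has $q^{p^k(1-1/p^2)}$ conjugates. Hence
$$\Pro_p(G)\ge p^{-2k}\,q^{-p^k(1-1/p)^2}.$$
Letting $k\to\infty$, we see that no larger exponent works. In particular, $c'\le1/4$ in Theorem C(i). We do not know whether Theorem C(ii) holds without $p$-solvability.

We have not tried to optimize the constant in Theorem A. For $G=(S_3)^k$ we have $|G_2|=4^k$ and $\Pro_2(G)=(5/8)^k$, so necessarily $c<0.34$.

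Next, let $N$ be the free group of rank $k$ in the variety of groups of exponent $3$ and class at most $2$. Let $x$ be the automorphism inverting the free generators, and put $G=N\rtimes\langle x\rangle$. Then $G$ is generated by involutions, $\bO_2(G)=1$ and $\bC_N(x)=N'$. Thus $\Pro_2(G)\ge1/|G_2|=1/(3^k+1)$, whereas $|G|=2\cdot3^{k(k+1)/2}$. So the exponent $6$ in Theorem B(i) cannot be lowered below $2$. Is $2$ the correct value?

Finally, Theorem A has no analogue for arbitrary normal subsets, since two random transpositions in $S_n$ commute with probability tending to $1$. The property that fails here is closure under products of commuting elements. The set $X$ of solutions of $x^p=1$ does have this property. Is it true that, when $\bO_p(G)=1$, two random elements of $X$ commute with probability at most $|X|^{-c}$ for some absolute constant $c>0$?

\end{document}
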